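\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\title{Second bounded cohomology of contracting groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a subgroup of a contracting self-similar group, or a group of automata of polynomial activity. We show that the second bounded cohomology of $G$ vanishes, with coefficients in any separable dual Banach module. In particular $G$ has no non-trivial quasimorphisms, and its stable commutator length is zero. This follows from an alternative, valid for all finitely generated groups of automorphisms of rooted trees, which is the analogue for bounded cohomology of Nekrashevych's alternative for free subgroups. The main step is an $\ell^1$ decomposition of the second bounded cohomology of an arbitrary subdirect product.
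\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group. A \emph{separable dual module} for $G$ is a separable real Banach space $V$, given as the dual of a space $V_*$ on which $G$ acts by linear isometries. The trivial module $\RR$ and the unitary representations on separable Hilbert spaces are examples. The \emph{bounded cohomology} $H_b^*(G;V)$ is defined like the usual cohomology of $G$, using only bounded cochains.

This article determines $H^2_b$ for two classes of groups acting on rooted trees: the \emph{contracting groups}, which include the iterated monodromy groups of expanding maps, and Sidki's groups $P_d(X)$ of \emph{automata of polynomial activity}. The definitions are in~\S\ref{ss:trees}.

\begin{thma}\label{thm:main}
Let $G$ be a subgroup of a contracting group, or a subgroup of $P_d(X)$ for a finite alphabet $X$ and some $d$. Then $H^2_b(G;V)=0$ for every separable dual module $V$.
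\end{thma}

These groups have no non-abelian free subgroups, by theorems of Sidki~\cite{Sidki04} and Nekrashevych~\cite{Nek10}. Their amenability is a well-known question, see~\cite{Nek10,MNZ}. It has been proven for bounded activity~\cite{BKN}, for linear activity~\cite{AAV}, under recurrence assumptions~\cite{JNS}, and for finitely generated contracting groups whose limit space has conformal dimension less than $2$~\cite{MNZ}. Second bounded cohomology is an obstruction to amenability, and as far as we know it had not been decided whether this obstruction can occur in either class, even for $V=\RR$. Theorem~\ref{thm:main} settles this. It does not decide amenability, and we prove nothing in degrees higher than two.

\begin{cora}\label{cor:scl}
Let $G$ be as in Theorem~\ref{thm:main}. Every homogeneous quasimorphism of $G$ is a homomorphism, and stable commutator length vanishes on $[G,G]$. Every quasi-cocycle with values in a unitary representation of $G$ is at bounded distance from a cocycle.
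\end{cora}

Nekrashevych proved that if a group of automorphisms of a rooted tree contains a non-abelian free group, then one is already visible in an orbit on the boundary or in a group of germs. He asked for a similar theorem about amenability~\cite[Introduction]{Nek10}. We prove such a theorem for the class $\VV$ of countable groups $G$ such that $H^2_b(G;V)=0$ for all separable dual modules $V$.

\begin{thma}\label{thm:alternative}
Let $G$ be a finitely generated group acting faithfully on a locally finite rooted tree $T$ without leaves. Then at least one of the following holds:
\begin{enumerate}
\item $G$ belongs to $\VV$;
\item for uncountably many $\xi\in\partial T$, the graph of germs at $\xi$ does not have subexponential growth;
\item for some $\xi\in\partial T$, the group of germs at $\xi$ does not belong to $\VV$.
\end{enumerate}
\end{thma}

\subsection{Bounded cohomology}
We refer to~\cite{Frigerio} for background. Amenable groups have vanishing bounded cohomology in all positive degrees with all dual coefficients~\cite{Johnson}, so the countable ones belong to $\VV$. So do some non-amenable groups, such as $F_2\wr\mathbb Z$, see~\cite{Monod}. For a non-abelian free group, on the other hand, $H^2_b(\,\cdot\,;\RR)$ has infinite dimension.

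A \emph{quasi-cocycle} is a map $q\colon G\to V$ such that $q(gh)-q(g)-gq(h)$ is bounded; for $V=\RR$ it is called a \emph{quasimorphism}. Its coboundary defines a class in $H^2_b(G;V)$, which is zero precisely when $q$ is at bounded distance from a cocycle. By Bavard's duality~\cite{Bavard}, stable commutator length vanishes on $[G,G]$ if and only if all homogeneous quasimorphisms of $G$ are homomorphisms.

Stable commutator length is known to vanish in groups that satisfy a law~\cite{Calegari}, and $H^2_b(G;\RR)$ vanishes if every finitely generated subgroup of $G$ commutes with one of its conjugates~\cite{FFL}. The second criterion never applies to a non-abelian finitely generated group. Theorem~\ref{thm:alternative} assumes no commutation at all; in particular the groups need not be weakly branched.

We shall need to understand $H^2_b$ of a subgroup of a finite direct product. For the direct product itself there is a formula due to Burger and Monod~\cite{BM}. For a normal subgroup $N$ of $G$, the kernel of the restriction $H^2_b(G;\RR)\to H^2_b(N;\RR)$ is $H^2_b(G/N;\RR)$ by a theorem of Bouarich~\cite{Bouarich}, and it is isometrically embedded~\cite[Theorem~2.14]{Huber}. Proposition~\ref{pro:split} and Theorem~\ref{thm:subdirect} refine these results by exact formulas for the norms. As in~\cite{BM}, the analytic input is the double ergodicity of Poisson boundaries.

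\subsection{Groups acting on rooted trees}\label{ss:trees}
Let $T$ be a locally finite rooted tree without leaves. Its boundary $\partial T$ is the compact space of rays issuing from the root. We write $L_n$ for the $n$th level of $T$, $\xi_n\in L_n$ for the $n$th vertex of a ray $\xi$, and $\partial T_v$ for the set of rays through a vertex $v$.

Let $G$ act on $T$. For $U\subseteq\partial T$ let $\Fix(U)$ be the pointwise stabilizer of $U$ in $G$, and abbreviate $\Fix(v)=\Fix(\partial T_v)$. The stabilizer $G_\xi$ of a ray has the normal subgroup
\[G_\xi^0=\bigcup_n\Fix(\xi_n),\]
and $G_\xi/G^0_\xi$ is the \emph{group of germs} at $\xi$. If $S$ is a finite symmetric generating set of $G$, the \emph{graph of germs} at $\xi$ is the Schreier graph on $G^0_\xi\backslash G$, with edges given by right multiplication by $S$. If the group of germs is trivial, it is the Schreier graph of the orbit of $\xi$. It has \emph{subexponential growth} if $\frac1r\log b_\xi(r)\to0$, where $b_\xi(r)$ is the size of the ball of radius $r$ around the trivial coset.

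\begin{ex}
Neither (2) nor (3) can be omitted from Theorem~\ref{thm:alternative}, as the following actions from~\cite{Nek10} show. Let $N_1>N_2>\cdots$ be normal subgroups of finite index in $F_2$ with trivial intersection. On the tree of cosets of the $N_i$, all groups of germs of $F_2$ are trivial. Alternatively, take a ray and attach to its $i$th vertex a family of rays indexed by $F_2/N_i$. Then $F_2$ acts faithfully, and all graphs of germs but one are finite.
\end{ex}

Now let $T=X^*$ be the tree of words over a finite alphabet $X$. The \emph{state} of an automorphism $g$ at a word $v$ is the automorphism $g|_v$ defined by $g(vw)=g(v)\,g|_v(w)$. A group of automorphisms is \emph{contracting} if it contains all states of its elements, and has a finite subset $\mathcal N$ such that, for each element $g$, we have $g|_v\in\mathcal N$ for all long enough $v$; see~\cite{NekBook}.

The group $P_d(X)$ consists of the automorphisms $g$ that have finitely many distinct states, and for which the number of $v\in X^n$ with $g|_v\ne1$ is $O(n^d)$. For $d=-1$ we require that this number be eventually zero, so $P_{-1}(X)$ is locally finite. Contracting groups and the groups $P_d(X)$ are countable.

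\subsection{Sketch of proofs}
The stabilizer of $L_n$ has finite index in $G$, and is a subdirect product of the groups that it induces on the subtrees below $L_n$. We show that every class $c$ in the second bounded cohomology of a subdirect product is a sum of classes pulled back from the factors, whose norms add up to the norm of $c$. The number of factors tends to infinity with $n$, so it matters that no constant is lost.

To obtain this decomposition we split a class along one normal subgroup $N$ at a time. After a suitable averaging, the values of a cocycle on any triple of cosets of $N$ span an interval whose length does not depend on the triple. The midpoints of these intervals form a cocycle on the quotient by $N$.

Letting $n$ tend to infinity, we spread $c$ over $\partial T$ like a measure of finite mass. The part lying over a clopen set $U$ depends only on restrictions of group elements to $U$. Its atoms are cocycles of groups of germs. We average the rest over large balls in the graphs of germs. If these grow subexponentially, then the averages around neighbouring points are almost equal, and an alternating cocycle is almost zero on them.

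\section{Cocycles}
From now on all groups are countable, and \emph{module} means separable dual module. If $N$ is normal in $G$, the weak* closed subspace $V^N$ of fixed vectors is a module for $G/N$, whose predual is a quotient of $V_*$.

For a $G$-set $\Omega$, let $C^n(\Omega;V)$ be the space of bounded maps $\Omega^{n+1}\to V$, with
\[(gf)(x_0,\dots,x_n)=g\,f(g^{-1}x_0,\dots,g^{-1}x_n),\qquad
df(x_0,\dots,x_{n+1})=\sum_i(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).\]
The equivariant cochains on $\Omega=G$ compute $H^*_b(G;V)$. By a \emph{cocycle} we mean from now on an $f\in C^2(\Omega;V)$ with $df=0$, not necessarily equivariant. When probability measures are substituted for the arguments of a cochain, we mean the integral against their product.

For $\psi\in V_*$ put
\[\|f\|_\psi=\sup|\langle f(x_0,\dots,x_n),\psi\rangle|,\]
so that $\|gf\|_{g\psi}=\|f\|_\psi$. For $c\in H^2_b(G;V)$, let $\|c\|_\psi$ and $\|c\|$ be the infima of $\|f\|_\psi$ and of $\|f\|_\infty$ over the representatives $f$ of $c$. We have $\|c\|_{g\psi}=\|c\|_\psi\le\|c\|\,\|\psi\|$. These seminorms do not increase under restriction to a subgroup or pullback from a quotient. Alternation does not increase them either, and does not change the class of a cocycle. The reader interested only in quasimorphisms may take $V=\RR$ and $\psi=1$ throughout.

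We fix a non-principal ultrafilter on the natural numbers, and write $\Lim_k f_k$ for the pointwise weak* limit along it of a bounded sequence of cochains. This operation is linear, commutes with $d$ and with the action of $G$, and satisfies $\|\Lim_k f_k\|_\psi\le\Lim_k\|f_k\|_\psi$.

Every cocycle $f$ satisfies the prism identity
\begin{equation}\label{eq:prism}
f(y_0,y_1,y_2)-f(x_0,x_1,x_2)=h_{12}-h_{02}+h_{01},\qquad h_{kl}=f(x_k,y_k,y_l)-f(x_k,x_l,y_l).
\end{equation}

\begin{lem}\label{lem:free}
Let a group $N$ act freely on $\Omega$. Identify $N$ with one of the orbits, and let $\rho\colon\Omega\to N$ be an equivariant retraction. If $f$ is an $N$-equivariant cocycle on $\Omega$, then $f-\rho^*(f|_{N^3})=d\beta$ for an $N$-equivariant $\beta$ with $\|\beta\|_\psi\le2\|f\|_\psi$ for all $\psi$.
\end{lem}
\begin{proof}
Apply~\eqref{eq:prism} with $x_i=\rho(y_i)$.
\end{proof}

In particular, two $N$-equivariant cocycles on $\Omega$ whose restrictions to $N$ are cohomologous differ by the coboundary of an $N$-equivariant cochain.

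\subsection{Averaging operators}
Let $N$ be a normal subgroup of $G$. A \emph{box} is a set of the form $x_0N\times\dots\times x_nN\subseteq G^{n+1}$.

\begin{defi}[Averaging operator]
An \emph{$N$-averaging operator} is a family $A$ of linear self-maps of the spaces $C^n(G;V)$, $n\ge0$, with the following properties:
\begin{enumerate}
\item $A$ commutes with $d$, with the action of $G$, and with permutations of the variables;
\item for all $f$ and $\psi$, the values of $\langle Af,\psi\rangle$ on any box lie between the infimum and the supremum of $\langle f,\psi\rangle$ on that box.
\end{enumerate}
\end{defi}

Such an operator fixes constants and does not increase $\|\cdot\|_\psi$. Compositions and limits of $N$-averaging operators are $N$-averaging operators.

\begin{lem}\label{lem:homotopy}
If $A$ is an $N$-averaging operator and $f$ is a $G$-equivariant cocycle on $G$, then $Af-f=d\beta$ for a $G$-equivariant $\beta$ with $\|\beta\|_\psi\le2\|f\|_\psi$ for all $\psi$.
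\end{lem}
\begin{proof}
Write $f_x=f(x,\cdot,\cdot)$ and $f_{xy}=f(x,y,\cdot)$, and set
\[\beta(x,y)=(Af_x)(x,y)-(Af_{xy})(y).\]
This cochain is equivariant and satisfies the bound. Since $df_x=f$ and $df_{xy}=f_x-f_y$, we have
\begin{align*}
Af(x,y,z)&=Af_x(y,z)-Af_x(x,z)+Af_x(x,y),\\
Af_y(y,z)&=Af_x(y,z)-Af_{xy}(z)+Af_{xy}(y).
\end{align*}
Hence $d\beta(x,y,z)=Af(x,y,z)-A(f_{yz}-f_{xz}+f_{xy})(z)$. The function $f_{yz}-f_{xz}+f_{xy}$ is constant, with value $f(x,y,z)$.
\end{proof}

We use the following result. It is the double ergodicity with separable coefficients of the Poisson boundary of $(N,\mu)$, expressed through the Poisson transform.

\begin{thm}[Kaimanovich~\cite{Kaimanovich}; see also~\cite{BM}]\label{thm:kaimanovich}
Let $\mu$ be a symmetric probability measure of full support on a countable group $N$, and let $V$ be a module for $N$. If $b\colon N\times N\to V$ is bounded and equivariant, and $b(n\mu,n')=b(n,n')=b(n,n'\mu)$ for all $n,n'$, then $b$ is constant.\qed
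\end{thm}

Conjugation by $G$ need not preserve $\mu$. We therefore treat one type of box at a time, and restore equivariance by a random choice.

\begin{lem}\label{lem:collapse}
There is an $N$-averaging operator $A$ such that $A\beta$ is constant on boxes for every $N$-equivariant $\beta\in C^1(G;V)$.

If $G=N\times K$, then $A$ may be chosen to preserve the space of cochains that depend only on the $N$-coordinates of their arguments.
\end{lem}
\begin{proof}
Choose $\mu$ as in Theorem~\ref{thm:kaimanovich}, and put $\sigma_k=\frac1k\sum_{i=1}^k\mu^{*i}$. Choose also a transversal $\Lambda\ni1$ of $N$ in $G$.

Fix $g\in\Lambda$. For a labelling $\omega\colon G/N\to\{0,1\}$ and $x\in G$, define a probability measure on $xN$ by
\[m_{\omega,k}(x)=\begin{cases}x\sigma_k&\text{if }\omega(xN)=0,\\ xg^{-1}\sigma_kg&\text{if }\omega(xN)=1.\end{cases}\]
Let the labels be independent and uniform, and set
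\[A_gf(x_0,\dots,x_n)=\Lim_k\ \mathbb E_\omega\, f\bigl(m_{\omega,k}(x_0),\dots,m_{\omega,k}(x_n)\bigr).\]
The expectation is a finite average. Since the law of $\omega$ is $G$-invariant, $A_g$ is an $N$-averaging operator.

Let $\beta\in C^1(G;V)$ be $N$-equivariant, and consider a box $xN\times xgN$. The map $b(n,n')=\beta(xn,xn'g)$ is equivariant if we let $n\in N$ act on $V$ as $xnx^{-1}$. With probability at least $\frac14$, the labelling is such that
\[\beta\bigl(m_{\omega,k}(xn),m_{\omega,k}(xn'g)\bigr)=b(n\sigma_k,n'\sigma_k)\quad\text{for all }n,n',k.\]
Indeed this always holds if $g=1$, and otherwise it holds when $\omega(xN)=0$ and $\omega(xgN)=1$. Since $\|\mu*\sigma_k-\sigma_k\|_1\le2/k$, the limit of the right-hand side satisfies the hypotheses of Theorem~\ref{thm:kaimanovich}, so it is constant. Thus, on this box, the oscillation of $\langle A_g\beta,\psi\rangle$ is at most $\frac34$ times that of $\langle\beta,\psi\rangle$. On the other boxes the oscillation does not increase, and $A_g\beta$ is again $N$-equivariant.

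Let $g_1,g_2,\dots$ run through every element of $\Lambda$ infinitely often. Then $A=\Lim_k A_{g_k}\cdots A_{g_1}$ is as required. If $G=N\times K$ we take $\Lambda=K$; then $m_{\omega,k}(x)=x\sigma_k$ in all cases, which gives the last claim.
\end{proof}

\subsection{Splitting along a normal subgroup}
\begin{pro}\label{pro:split}
Let $f$ be an alternating representative of $c\in H^2_b(G;V)$, let $A$ be as in Lemma~\ref{lem:collapse}, and put $F=Af$. There is an alternating $G$-equivariant cocycle $u$, constant on boxes, such that for all $\psi$
\[\|F-u\|_\psi=\|c|_N\|_\psi\qquad\text{and}\qquad\|F\|_\psi=\|u\|_\psi+\|c|_N\|_\psi.\]
If $G=N\times K$ and $A$ is chosen accordingly, then $u=F$ on $K^3$.
\end{pro}
\begin{proof}
The cocycle $F$ is alternating, and represents $c$ by Lemma~\ref{lem:homotopy}. Write $a=c|_N$. For a box $p\subseteq G^3$, let $I_\psi(p)$ be the smallest closed interval containing the values of $\langle F,\psi\rangle$ on $p$. We first show that $I_\psi(p)$ has length exactly $2\|a\|_\psi$.

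Fix an $N$-equivariant retraction $\rho\colon G\to N$, and let $e$ be any cocycle on $N$ representing $a$. By Lemma~\ref{lem:free} we have $f=\rho^*e+d\beta$ with $\beta$ $N$-equivariant, so
\begin{equation}\label{eq:split}
F=A\rho^*e+dA\beta.
\end{equation}
The second term is constant on boxes. Therefore $I_\psi(p)$ lies within $\|e\|_\psi$ of $\langle dA\beta(p),\psi\rangle$. Taking the infimum over $e$, its length is at most $2\|a\|_\psi$.

For the opposite inequality write $p=g_0N\times g_1N\times g_2N$, and define an $N$-equivariant cochain on $N$ by
\[e'(n_0,n_1,n_2)=\frac16\sum_{\pi\in S_3}F(n_0g_{\pi(0)},n_1g_{\pi(1)},n_2g_{\pi(2)}).\]
Apply~\eqref{eq:prism} with $x_k=n_k$ and $y_k=n_kg_{\pi(k)}$, and average over $\pi$. For $k\ne l$ the pair $(\pi(k),\pi(l))$ is uniformly distributed among the ordered pairs of distinct indices. Hence $e'-F|_{N^3}=dh$, where
\[h(n,n')=\frac16\sum_{i\ne j}\bigl(F(n,ng_i,n'g_j)-F(n,n',n'g_j)\bigr).\]
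So $e'$ represents $a$. Since $F$ is alternating, the summand of $e'$ indexed by $\pi$ is $\sgn(\pi)$ times a value of $F$ on $p$. There are three summands of each sign, so $\|e'\|_\psi$ is at most half the length of $I_\psi(p)$. This proves the claim about the length.

Now take $e=F|_{N^3}$. The interval $I_\psi(N^3)$ is symmetric about $0$, so $\|e\|_\psi=\|a\|_\psi$ for all $\psi$ simultaneously. Let $u=dA\beta$ be the corresponding term of~\eqref{eq:split}; it is a cocycle and is constant on boxes. The interval $I_\psi(p)$ has length $2\|a\|_\psi$ and lies within $\|a\|_\psi$ of $\langle u(p),\psi\rangle$. Thus
\[\langle u(p),\psi\rangle\text{ is the midpoint of }I_\psi(p),\quad\text{for all }p\text{ and }\psi.\]
This gives both norm formulas. It also describes $u$ in terms of $F$ alone, and shows that $u$ is $G$-equivariant and alternating, because $F$ is.

If $G=N\times K$, let $\rho$ be the projection. Then $A\rho^*e$ is alternating and depends only on the $N$-coordinates, so it vanishes on $K^3$.
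\end{proof}

\begin{defi}[Tight cocycle]
A representative $f$ of $c$ is \emph{tight} if it is alternating and $\|f\|_\psi=\|c\|_\psi$ for all $\psi$.
\end{defi}

\begin{cor}\label{cor:tight}
Let $V$ be a module for $G$.
\begin{enumerate}
\item Every class in $H^2_b(G;V)$ has a tight representative. In particular $c=0$ if $\|c\|_\psi=0$ for all $\psi$.
\item If an alternating cocycle $f$ represents $0$, then $f=d\beta$ for an equivariant $\beta$ with $\|\beta\|_\psi\le2\|f\|_\psi$ for all $\psi$.
\item If $(f_k)$ is a bounded sequence of alternating representatives of $c$, then $\Lim_kf_k$ represents $c$.
\item If $G=N\times K$, then $\|c\|_\psi\ge\|c|_N\|_\psi+\|c|_K\|_\psi$ for all $c$ and $\psi$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Proposition~\ref{pro:split} with $N=G$. Then $u$ is constant and alternating, so $u=0$ and $Af$ is tight. This proves~(1). If $c=0$ then $Af=0$, and Lemma~\ref{lem:homotopy} gives~(2). For~(3), use~(2) to write $f_k-f_1=d\beta_k$ with $(\beta_k)$ bounded, and pass to the limit. For~(4), apply Proposition~\ref{pro:split} to a tight $f$ and note that $u|_{K^3}$ represents $c|_K$.
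\end{proof}

The following permanence properties are known; we include their proof since it is now immediate.

\begin{cor}\label{cor:class}
The class $\VV$ contains the finite groups, and is closed under extensions and under unions of increasing sequences.
\end{cor}
\begin{proof}
Finite groups are amenable. Suppose $N$ and $G/N$ belong to $\VV$. In Proposition~\ref{pro:split} we then have $F=u$, so $c$ is pulled back from $H^2_b(G/N;V^N)=0$. If $G$ is the increasing union of groups $G_k\in\VV$, then an alternating equivariant cocycle on $G$ has uniformly bounded equivariant primitives on the $G_k$, by Corollary~\ref{cor:tight}(2). Extend them by zero and take their limit.
\end{proof}

\section{Subdirect products}
A cochain on $G$ \emph{factors through} $G/N$ if it depends only on the cosets of its arguments modulo $N$.

\begin{thm}\label{thm:subdirect}
Let $K_1,\dots,K_m$ be normal subgroups of $G$ with trivial intersection, and let $c\in H^2_b(G;V)$. There are alternating equivariant cocycles $u_1,\dots,u_m$, with $u_j$ factoring through $G/K_j$, such that $u_1+\dots+u_m$ represents $c$ and
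\[\sum_{j=1}^m\|u_j\|_\psi=\|c\|_\psi\qquad\text{for all }\psi\in V_*.\]
\end{thm}

The proof needs two lemmas.

\begin{defi}[Concentrated class]
A class $c\in H^2_b(G;V)$ is \emph{concentrated} on a normal subgroup $N$ if $\|c|_N\|_\psi=\|c\|_\psi$ for all $\psi$.
\end{defi}

\begin{lem}\label{lem:decompose}
Let $N$ be normal in $G$. Every class $c$ can be written as $c'+c''$, where $c'$ has a tight representative factoring through $G/N$, the class $c''$ is concentrated on $N$, and
\[\|c\|_\psi=\|c'\|_\psi+\|c''\|_\psi\qquad\text{for all }\psi.\]
If $c$ is concentrated on a normal subgroup $K$, then so are $c'$ and $c''$.
\end{lem}
\begin{proof}
Apply Proposition~\ref{pro:split} to a tight representative of $c$. Let $c'$ be the class of $u$ and $c''$ the class of $F-u$. Then
\[\|c\|_\psi\le\|c'\|_\psi+\|c''\|_\psi\le\|u\|_\psi+\|c|_N\|_\psi=\|F\|_\psi\le\|c\|_\psi,\]
so equality holds throughout. Thus $u$ is tight and $\|c''\|_\psi=\|c|_N\|_\psi$. Moreover $c''|_N=c|_N$, because $u$ is constant and alternating on $N^3$.

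If $c$ is concentrated on $K$, then $\|c'\|_\psi+\|c''\|_\psi=\|c|_K\|_\psi\le\|c'|_K\|_\psi+\|c''|_K\|_\psi$, so neither seminorm drops on restriction to $K$.
\end{proof}

\begin{lem}\label{lem:intersect}
A class that is concentrated on $N$ and on $K$ is concentrated on $N\cap K$.
\end{lem}
\begin{proof}
Decompose the class as $c'+c''$ with respect to $M=N\cap K$. We must show that $c'=0$. By Lemma~\ref{lem:decompose}, $c'$ is concentrated on $N$ and on $K$. Its tight representative $u$ factors through $G/M$, so takes values in $V^M$ and defines a class $\bar c\in H^2_b(G/M;V^M)$. The normal subgroups $N/M$ and $K/M$ of $G/M$ intersect trivially, hence generate their direct product. Corollary~\ref{cor:tight}(4) gives
\[\|c'\|_\psi=\|u\|_\psi\ge\|\bar c|_{N/M}\|_\psi+\|\bar c|_{K/M}\|_\psi\ge\|c'|_N\|_\psi+\|c'|_K\|_\psi=2\|c'\|_\psi.\]
So $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdirect}]
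Put $c_0=c$. For $j=1,\dots,m$, apply Lemma~\ref{lem:decompose} to $c_{j-1}$ and $K_j$, obtaining $c_{j-1}=[u_j]+c_j$ with $\|c_{j-1}\|_\psi=\|u_j\|_\psi+\|c_j\|_\psi$. By induction, $c_j$ is concentrated on each of $K_1,\dots,K_j$. By Lemma~\ref{lem:intersect}, $c_m$ is concentrated on the trivial group. All its seminorms therefore vanish, and $c_m=0$.
\end{proof}

\section{Germs}
In this section $G$ acts faithfully on a locally finite rooted tree $T$ without leaves, and $c\in H^2_b(G;V)$. All cocycles are defined on $G$. A family of cochains $(F_w)$ indexed by a $G$-set is \emph{equivariant} if $gF_w=F_{gw}$. For a subgroup $H$, a cochain is \emph{$H$-blind} if it depends only on the cosets $Hg_i$ of its arguments $g_i$.

\subsection{Localization on the boundary}
\begin{lem}\label{lem:smear}
Let $(F_w)_{w\in L_n}$ be an equivariant family of alternating cocycles, and let $(m_w)_{w\in L_n}$ be any probability measures on $G$. Put
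\[F'_w(g_0,g_1,g_2)=F_w\bigl(g_0m_{g_0^{-1}w},\,g_1m_{g_1^{-1}w},\,g_2m_{g_2^{-1}w}\bigr).\]
Then $(F'_w)$ is an equivariant family of alternating cocycles with $\|F_w'\|_\psi\le\|F_w\|_\psi$, and $\sum_wF'_w$ represents the same class as $\sum_wF_w$.
\end{lem}
\begin{proof}
The measure $y_w(g)=gm_{g^{-1}w}$ satisfies $y_{hw}(hg)=h\,y_w(g)$, which gives equivariance. By~\eqref{eq:prism} we have $F'_w-F_w=d\beta_w$, where
\[\beta_w(g,g')=F_w(g,y_w(g),y_w(g'))-F_w(g,g',y_w(g')).\]
The family $(\beta_w)$ is equivariant, so $\sum_w\beta_w$ is an equivariant cochain.
\end{proof}

\begin{pro}\label{pro:local}
There is an equivariant family of alternating cocycles $f_U$, indexed by the clopen subsets $U$ of $\partial T$, such that
\begin{enumerate}
\item $f_{\partial T}$ represents $c$;
\item $f_{U\sqcup U'}=f_U+f_{U'}$;
\item $f_U$ is $\Fix(U)$-blind;
\item $\sum_i\|f_{U_i}\|_\psi\le\|c\|_\psi$ for all $\psi$ and all finite families of disjoint $U_i$.
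\end{enumerate}
\end{pro}
\begin{proof}
Fix $n$, and let $\Gamma$ be the pointwise stabilizer of $L_n$. It is a normal subgroup of finite index in $G$. The groups $K_v=\Gamma\cap\Fix(v)$, for $v\in L_n$, are normal in $\Gamma$ and have trivial intersection. Apply Theorem~\ref{thm:subdirect} to $c|_\Gamma$, and pull the resulting cocycles back along a $\Gamma$-equivariant retraction $G\to\Gamma$. We obtain alternating $\Gamma$-equivariant cocycles $u_v$ on $G$, with $u_v$ being $K_v$-blind and $\sum_v\|u_v\|_\psi\le\|c\|_\psi$. By Lemma~\ref{lem:free}, $\sum_vu_v=f+d\beta$ for a representative $f$ of $c$ and a $\Gamma$-equivariant $\beta$.

For $w\in L_n$ set
\[F_w=\frac1{[G:\Gamma]}\sum_{x\in G/\Gamma}x\,u_{x^{-1}w}.\]
This is an equivariant family, and $F_w$ is $K_w$-blind. Its sum is $f$ plus the coboundary of the average of the $x\beta$, so it represents $c$. Since $\|c\|_{x^{-1}\psi}=\|c\|_\psi$, we still have $\sum_w\|F_w\|_\psi\le\|c\|_\psi$.

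Now $K_w$ is normal of finite index in $\Fix(w)$. Apply Lemma~\ref{lem:smear} with $m_w$ the uniform measure on a transversal of $K_w$ in $\Fix(w)$. The measure $gm_{g^{-1}w}$ gives equal mass to each of the cosets of $K_w$ that make up $\Fix(w)g$. Therefore $F'_w$ is $\Fix(w)$-blind.

Every clopen set $U$ is a union of sets $\partial T_w$ with $w\in L_n$, once $n$ is large enough. Define
\[f_U=\Lim_n\sum_{w\in L_n,\ \partial T_w\subseteq U}F'_w.\]
Equivariance and properties (2), (3), (4) hold for all large $n$ and pass to the limit. Property~(1) follows from Corollary~\ref{cor:tight}(3).
\end{proof}

For a clopen set $U$, let $\nu_\psi(U)$ be the supremum of $\sum_i\|f_{U_i}\|_\psi$ over the finite partitions of $U$ into clopen sets. These sums increase under refinement, so $\nu_\psi$ is finitely additive. By compactness it extends to a Borel measure on $\partial T$, and
\begin{equation}\label{eq:measure}
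\|f_U\|_\psi\le\nu_\psi(U),\qquad\nu_\psi(\partial T)\le\|c\|\,\|\psi\|.
\end{equation}

\subsection{Groups of germs}
\begin{lem}\label{lem:atoms}
Let $\Sigma\subseteq\partial T$ be countable and $G$-invariant, and suppose that the groups of germs at the points of $\Sigma$ belong to $\VV$. Then there is an equivariant family of alternating cocycles $f^\circ_U$ which has properties (1), (2), (3) of Proposition~\ref{pro:local} and satisfies
\[\|f^\circ_U\|_\psi\le\nu_\psi(U\setminus\Sigma).\]
\end{lem}
\begin{proof}
For $\xi\in\Sigma$ put $f_\xi=\Lim_nf_{\partial T_{\xi_n}}$. This is an equivariant family of alternating cocycles, $f_\xi$ is $G^0_\xi$-blind, and $\|f_\xi\|_\psi\le\nu_\psi(\{\xi\})$. By~\eqref{eq:measure}, the series in
\[f^\circ_U=f_U-\sum_{\xi\in\Sigma\cap U}f_\xi\]
converges absolutely when paired with any $\psi$, and defines a bounded cocycle with values in $V$. The family $(f_U^\circ)$ is equivariant and additive. It satisfies~(3) because $\Fix(U)\le G^0_\xi$ for $\xi\in U$.

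If $\Sigma_0\subseteq\Sigma\cap U$ is finite, then $f_U-\sum_{\xi\in\Sigma_0}f_\xi$ is a limit of cocycles $f_{U'}$ with $U'\subseteq U\setminus\Sigma_0$. Its seminorm is thus at most $\nu_\psi(U\setminus\Sigma_0)$. Letting $\Sigma_0$ exhaust $\Sigma\cap U$ gives the stated bound.

It remains to show that $\sum_{\xi\in\Sigma}f_\xi$ represents $0$. Choose one point $\xi$ in each orbit in $\Sigma$. The group of germs $H=G_\xi/G^0_\xi$ acts freely on $G^0_\xi\backslash G$ by left multiplication. We may regard $f_\xi$ as an $H$-equivariant cocycle on this set, with values in the module $V^{G^0_\xi}$. Since $H\in\VV$, Lemma~\ref{lem:free} and Corollary~\ref{cor:tight}(2) provide a $G_\xi$-equivariant cochain $\beta_\xi$ on $G$ with
\[d\beta_\xi=f_\xi,\qquad\|\beta_\xi\|_\psi\le4\|f_\xi\|_\psi\quad\text{for all }\psi.\]
Set $\beta_{g\xi}=g\beta_\xi$. This is well defined, and the last display then holds at every point of $\Sigma$. By~\eqref{eq:measure}, $\sum_{\xi\in\Sigma}\beta_\xi$ is a bounded equivariant primitive of $\sum_{\xi\in\Sigma}f_\xi$.
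\end{proof}

\subsection{Graphs of germs}
The next estimate is the usual argument by which subexponential growth implies Yu's property~A; compare~\cite{Tu}.

\begin{lem}\label{lem:balls}
Consider a connected locally finite graph with base vertex $o$, and let $b(r)$ be the size of the ball $B(o,r)$. Fix an integer $R\ge1$. For a vertex $y$, let $\lambda_y$ be the average, over $r=R+1,\dots,2R$, of the uniform probability measure on $B(y,r)$. If $y\in B(o,\ell)$ and $\ell\le R$, then
\[\|\lambda_y-\lambda_o\|_1\le\frac{4\ell}R\log b(3R).\]
\end{lem}
\begin{proof}
The uniform measures on $B(o,r)$ and on $B(y,r)$ both give mass at least $1/b(r+\ell)$ to each point of $B(o,r-\ell)$. Their distance is therefore at most
\[2\Bigl(1-\frac{b(r-\ell)}{b(r+\ell)}\Bigr)\le2\bigl(\log b(r+\ell)-\log b(r-\ell)\bigr).\]
The sum over $r$ telescopes, and is at most $4\ell\log b(3R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
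Suppose that (2) and (3) fail, and let $c\in H^2_b(G;V)$. The set $\Sigma$ of points whose graph of germs does not have subexponential growth is countable. It is $G$-invariant, since the graphs of germs along an orbit are isomorphic. Let $(f^\circ_U)$ be given by Lemma~\ref{lem:atoms}.

Fix integers $n$ and $R$. For $w\in L_n$ consider the Schreier graph $Y_w$ on $\Fix(w)\backslash G$, based at the trivial coset, and let $b_w(r)$ be the sizes of its balls. Choose a probability measure $m_w$ on $G$ that projects to the measure $\lambda_o$ on $Y_w$. Left multiplication by $g$ induces an isomorphism $Y_{g^{-1}w}\to Y_w$ which sends the base vertex to $y=\Fix(w)g$. Hence $gm_{g^{-1}w}$ projects to $\lambda_y$.

Apply Lemma~\ref{lem:smear} to the family $F_w=f^\circ_{\partial T_w}$, and put $f^{n,R}=\sum_wF'_w$. This is an alternating representative of $c$, of norm at most $\|c\|$.

Let $g_0,g_1,g_2\in G$ have word length at most $\ell\le R$, and let $y_0,y_1,y_2$ be their images in $Y_w$. As $F_w$ is $\Fix(w)$-blind we may view it as a cocycle on $Y_w$, and as it is alternating it vanishes on $(\lambda_{y_1},\lambda_{y_1},\lambda_{y_2})$. So
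\[|\langle F'_w(g_0,g_1,g_2),\psi\rangle|\le\|\lambda_{y_0}-\lambda_{y_1}\|_1\,\|F_w\|_\psi\le\frac{8\ell}R\log b_w(3R)\cdot\nu_\psi(\partial T_w\setminus\Sigma).\]
Summing over $w$,
\[|\langle f^{n,R}(g_0,g_1,g_2),\psi\rangle|\le8\ell\int_{\partial T\setminus\Sigma}\frac{\log b_{\xi_n}(3R)}R\,d\nu_\psi(\xi).\]
The integrand is at most $3\log(|S|+1)$. Since $G^0_\xi$ is the increasing union of the $\Fix(\xi_n)$, we have $b_{\xi_n}(3R)=b_\xi(3R)$ for all $n$ large enough, depending on $\xi$. By dominated convergence, $f^R=\Lim_nf^{n,R}$ satisfies
\begin{equation}\label{eq:final}
|\langle f^R(g_0,g_1,g_2),\psi\rangle|\le8\ell\int_{\partial T\setminus\Sigma}\frac{\log b_\xi(3R)}R\,d\nu_\psi(\xi).
\end{equation}
The right-hand side tends to $0$ as $R\to\infty$, by dominated convergence and the definition of $\Sigma$. Thus $\Lim_Rf^R=0$. By Corollary~\ref{cor:tight}(3), used twice, this limit represents $c$. So $c=0$, and $G\in\VV$.
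\end{proof}

\begin{re}
For $V=\RR$ the measure $\nu_1$ is $G$-invariant. If $G$ is finitely generated and transitive on every level, $\nu_1$ is a multiple of the uniform measure on $\partial T$. Estimate~\eqref{eq:final} with $\Sigma=\emptyset$ then shows that $H^2_b(G;\RR)=0$ as soon as almost every graph of germs has subexponential growth, with no assumption on the remaining points.
\end{re}

\section{Proof of Theorem~\ref{thm:main}}
By Corollary~\ref{cor:class} it suffices to consider finitely generated subgroups. We treat the two classes separately.

\begin{pro}\label{pro:contracting}
Every subgroup of a contracting group belongs to $\VV$.
\end{pro}
\begin{proof}
Let $G=\langle S\rangle$ be a finitely generated subgroup. Its graphs of germs have polynomial growth, as shown by Nekrashevych~\cite{Nek16}; we recall the argument. Put $E=S\cup\mathcal N\cup\{1\}$, and choose $k$ such that all states of elements of $E^2$ at words of length $k$ lie in $\mathcal N$. Since $(gh)|_v=g|_{h(v)}h|_v$, the states of elements of $E^{2r}$ at such words lie in $E^r$. Hence the states of elements of $E^{2^j}$ at words of length $jk$ lie in $E$.

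The coset $G^0_\xi g^{-1}$ is determined by $g(v)$ and $g|_v$, for any vertex $v$ of $\xi$. So $b_\xi(2^j)\le|X|^{jk}|E|$ for all $\xi$ and $j$, and (2) of Theorem~\ref{thm:alternative} fails.

Among any $|\mathcal N|+1$ elements of $G_\xi$, two have the same state at some vertex of $\xi$, and thus the same image in the group of germs. So the groups of germs are finite, and (3) fails too.
\end{proof}

For polynomial activity we use three known facts. The \emph{diagram} of an automorphism is the directed graph whose vertices are its non-trivial states, with an edge labelled $x\in X$ from $h$ to $h|_x$ whenever $h|_x\neq1$.
\begin{enumerate}
\item[(P1)] An automorphism with finitely many states lies in $P_d(X)$ if and only if every strongly connected component of its diagram that contains an edge is a single cycle, and every directed path meets at most $d+1$ of these cycles~\cite{Sidki00}.
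\item[(P2)] For $g\in P_d(X)$, there are only countably many $\xi$ such that $g|_{\xi_n}\ne1$ for all $n$. Indeed by (P1) such a ray is eventually periodic.
\item[(P3)] For a group generated by a finite automaton of polynomial activity, the Schreier graph of every orbit on the boundary has subexponential growth~\cite[Theorem~1]{Bondarenko}.
\end{enumerate}
A finitely generated subgroup of $P_d(X)$ is contained in the group generated by the states of its generators, so the conclusion of (P3) holds for it too. The description of the groups of germs in the next proof follows~\cite{Nek10}.

\begin{pro}\label{pro:polynomial}
Every subgroup of $P_d(X)$ belongs to $\VV$.
\end{pro}
\begin{proof}
We use induction on $d$. The case $d=-1$ follows from Corollary~\ref{cor:class}. Let $d\ge0$, and let $G\le P_d(X)$ be finitely generated. By (P2), all groups of germs outside a countable set are trivial. The corresponding graphs of germs are Schreier graphs of orbits, so by (P3) alternative~(2) of Theorem~\ref{thm:alternative} fails.

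It remains to show that every finitely generated subgroup of a group of germs belongs to $\VV$. Let it be generated by the images of $g_1,\dots,g_r\in G_\xi\setminus G_\xi^0$, with $r\ge1$. By (P1), the states of each $g_i$ along $\xi$ eventually run around a cycle. We may therefore write $\xi=vzzz\cdots$ with $z$ a non-empty word, in such a way that $h_i=g_i|_v$ satisfies $h_i(z)=z$ and $h_i|_z=h_i$ for all $i$. These two equations then hold for every element of $H=\langle h_1,\dots,h_r\rangle$. Consequently an element of $H$ that is trivial near $zzz\cdots$ is trivial, and our subgroup of the group of germs is isomorphic to $H$.

Let $h\in H$ be non-trivial, and let $w\ne z$ be a word of the same length as $z$. In the diagram of $h$, the path labelled $z$ is closed, so $h$ lies on a cycle. Reading $w$ from $h$ leaves this cycle, and by (P1) no path returns to it. Hence $h|_w\in P_{d-1}(X)$.

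Let $H_0$ be the finite-index normal subgroup of $H$ that fixes all words of the same length as $z$. We obtain a homomorphism
\[H_0\to\prod_{w\ne z}P_{d-1}(X),\qquad h\mapsto(h|_w)_w.\]
An element of its kernel acts trivially below every word $z^iw$ with $w\neq z$, so is trivial. Thus $H_0$ is an iterated extension of finitely many subgroups of $P_{d-1}(X)$. By induction and Corollary~\ref{cor:class}, $H$ belongs to $\VV$. So alternative~(3) fails, and $G\in\VV$.
\end{proof}

Propositions~\ref{pro:contracting} and~\ref{pro:polynomial} together are Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:scl}]
Since $G$ is countable, a quasi-cocycle into a unitary representation takes its values in a separable subrepresentation. By Theorem~\ref{thm:main} it is at bounded distance from a cocycle. Likewise a homogeneous quasimorphism is at bounded distance from a homomorphism, and so equals it. The claim on stable commutator length follows from~\cite{Bavard}.
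\end{proof}

\begin{thebibliography}{99}
\bibitem{AAV} G.~Amir, O.~Angel and B.~Vir\'ag, \emph{Amenability of linear-activity automaton groups}, J. Eur. Math. Soc. \textbf{15} (2013), 705--730.

\bibitem{BKN} L.~Bartholdi, V.~Kaimanovich and V.~Nekrashevych, \emph{On amenability of automata groups}, Duke Math. J. \textbf{154} (2010), 575--598.

\bibitem{Bavard} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. \textbf{37} (1991), 109--150.

\bibitem{Bondarenko} I.~Bondarenko, \emph{Growth of Schreier graphs of automaton groups}, Math. Ann. \textbf{354} (2012), 765--785.

\bibitem{Bouarich} A.~Bouarich, \emph{Suites exactes en cohomologie born\'ee r\'eelle des groupes discrets}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 1355--1359.

\bibitem{BM} M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

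\bibitem{Calegari} D.~Calegari, \emph{Quasimorphisms and laws}, Algebr. Geom. Topol. \textbf{10} (2010), 215--217.

\bibitem{FFL} F.~Fournier-Facio and Y.~Lodha, \emph{Second bounded cohomology of groups acting on $1$-manifolds and applications to spectrum problems}, Adv. Math. \textbf{428} (2023), 109162.

\bibitem{Frigerio} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem{Huber} T.~Huber, \emph{Rotation quasimorphisms for surfaces}, Ph.D. thesis, ETH Z\"urich, 2012.

\bibitem{Johnson} B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127, 1972.

\bibitem{JNS} K.~Juschenko, V.~Nekrashevych and M.~de la Salle, \emph{Extensions of amenable groups by recurrent groupoids}, Invent. Math. \textbf{206} (2016), 837--867.

\bibitem{Kaimanovich} V.~Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003), 852--861.

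\bibitem{MNZ} N.~Matte Bon, V.~Nekrashevych and T.~Zheng, \emph{Liouville property for groups and conformal dimension}, arXiv:2305.14545.

\bibitem{Monod} N.~Monod, \emph{Lamplighters and the bounded cohomology of Thompson's group}, Geom. Funct. Anal. \textbf{32} (2022), 662--675.

\bibitem{NekBook} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{Nek10} V.~Nekrashevych, \emph{Free subgroups in groups acting on rooted trees}, Groups Geom. Dyn. \textbf{4} (2010), 847--862.

\bibitem{Nek16} V.~Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. \textbf{26} (2016), 375--397.

\bibitem{Sidki00} S.~Sidki, \emph{Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity}, J. Math. Sci. (N.Y.) \textbf{100} (2000), 1925--1943.

\bibitem{Sidki04} S.~Sidki, \emph{Finite automata of polynomial growth do not generate a free group}, Geom. Dedicata \textbf{108} (2004), 193--204.

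\bibitem{Tu} J.-L.~Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces and groups}, Bull. Soc. Math. France \textbf{129} (2001), 115--139.
\end{thebibliography}
\end{document}
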